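# Exotic loops of surfaces in the 4-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed surface in $S^4$ with loops of smooth embeddings that are contractible topologically but not smoothly. The group of such loops surjects onto a free abelian group of infinite rank. The basic loop is the commutator of the rotation of a small handle with a homeomorphism coming from the Akbulut cork. It is detected by the Seiberg–Witten invariant of its monodromy on a 5-fold branched covering of $S^4$.

## 1 Introduction

**Background.** Two smooth surfaces in a 4-manifold can be isotopic topologically without being isotopic smoothly. In $S^4$, the first examples are the non-orientable surfaces of Finashin–Kreck–Viro [FKV]. Miyazawa [Mi] later found such projective planes. These results concern $\pi_0$ of the space of embeddings. The corresponding problem for $\pi_1$ is the following:

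*Is there a loop of smoothly embedded closed surfaces in $S^4$ which is contractible topologically but not smoothly?*

We call such a loop *exotic*. Auckly–Ruberman [AR] constructed exotic loops, and exotic families with more parameters, in other 4-manifolds. Their method needs homology in the ambient manifold, since it uses diffeomorphisms that act nontrivially on $S^2\times S^2$ summands.

Several nearby results are known. Budney–Gabai [BG1] found many non-contractible loops of unknotted 2-spheres in $S^4$, but the diffeomorphisms behind them remain nontrivial as homeomorphisms [BG2]. Baykur–Sunukjian [BS] compare the mapping classes of a knotted surface that extend smoothly with those that extend topologically. Exotic diffeomorphisms of contractible 4-manifolds are constructed in [KMT, KMPW], and those of $S^4$ are studied in [KPT]. An exotic loop asks for something different: its monodromy is isotopic to the identity on $S^4$, and the obstruction has to come from the surface. We know of no earlier exotic loop of closed surfaces in $S^4$.

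**Main results.** In this paper a *surface* in $S^4$ is a closed smooth 2-dimensional submanifold, which need not be connected or orientable. Let $\mathrm{Emb}(\Sigma,S^4)$ be the space of smooth embeddings of a surface $\Sigma$, based at the inclusion $e$.

**Definition 1.1.** A loop $(e_t)_{t\in[0,1]}$ in $\mathrm{Emb}(\Sigma,S^4)$ based at $e$ is *topologically contractible* if there is a continuous map $k\colon[0,1]^2\to\mathrm{Homeo}(S^4)$ such that

- $k(0,t)\circ e=e_t$ for all $t$,
- $k(s,t)\circ e=e$ if $s=1$ or $t\in\{0,1\}$.

The classes of these loops form a subgroup $\mathcal K(\Sigma)\subset\pi_1\mathrm{Emb}(\Sigma,S^4)$.

In particular, such a loop is null-homotopic through locally flat embeddings. Our main result answers the question above.

**Theorem 1.2.** *There is a surface $\Sigma\subset S^4$ such that $\mathcal K(\Sigma)$ surjects onto $\bigoplus_{\mathbb N}\mathbb Z$. In particular, $\Sigma$ has exotic loops of infinite order, and $\mathcal K(\Sigma)$ is not finitely generated.*

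The loops come from a general criterion. Let $C\subset S^4$ be a compact contractible 4-manifold, and let $\tau$ be an orientation-preserving diffeomorphism of $\partial C$. If a manifold $M$ contains specified disjoint copies of $C$, we write $M^\tau$ for the result of regluing all of them by $\tau$. For a covering branched away from $C$, the specified copies are all the lifts of $C$. Let $\mathbb T\subset S^4$ be the standard torus.

**Theorem 1.3.** *Suppose that $(S^4)^\tau$ is diffeomorphic to $S^4$. Let $Z\to S^4$ be a simple covering of degree at least $3$, branched along a surface $F\subset S^4\setminus C$, where $Z$ is simply connected and $b^+(Z)\ge3$. Form $\Sigma=F\#\mathbb T$ in a small ball disjoint from $C$. Assume the following.*

1. *$Z$ has an odd Seiberg–Witten invariant of formal dimension $0$.*
2. *All Seiberg–Witten invariants of $Z^\tau$ vanish.*
3. *$C$ lies in the interior of a smooth 4-ball disjoint from $\Sigma$.*

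*Then $\mathcal K(\Sigma)$ contains an element of infinite order.*

Here is an outline of the argument. Rotating the summand $\mathbb T$ once in the normal planes of $F$ gives a loop of surfaces, the analogue of Gramain's loop of knots [Gr]. The covering branched along $\Sigma$ is $Z\#(S^2\times S^2)$, and the monodromy of this loop acts by $-1$ on the homology of the new summand. By (3), the twist $\tau$ gives a homeomorphism of $S^4$ that is supported in a ball missing $\Sigma$ and is smooth outside $C$. Its commutator with the rotation is a smooth loop, and the Alexander trick contracts it topologically. The two factors of the commutator record the Seiberg–Witten invariants of $Z$ and of $Z^\tau$, so they cannot cancel smoothly. This way of detecting a commutator is due to Ruberman [Ru1], and we use it in the form given by Baraglia–Konno [BK].

The main task is to satisfy (1), (2) and (3) at once. The twist must change the covering, but it must become trivial after a *single* handle is added to the surface. Further handles would make the one-parameter invariant vanish. We place the Akbulut cork in the exterior of a slice disk and take a $(2,1)$-cable of that disk. Its double branched covering lies in a Stein domain, and one handle pushes the cable off a ball containing the cork. An extension theorem of Piergallini–Zuddas [PZ] then closes up the covering. The use of corks in disk exteriors goes back to Akbulut [Ak2], and Hayden [Ha] combined it with Stein structures on branched coverings.

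**Remark 1.4.** The surface we obtain is non-orientable. We do not control its number of components, because part of it is supplied by [PZ]. We do not know whether it can be chosen connected or orientable, and we prove nothing about higher homotopy groups.

**Organization of paper.** Section 2 describes the monodromy of a loop on a branched covering and recalls the gauge theory we need. Section 3 proves Theorem 1.3. Section 4 constructs a covering that satisfies its assumptions. Section 5 proves Theorem 1.2.

**Notations.** All 4-manifolds are smooth and oriented, and corners are rounded. The double coverings of $S^4$ branched along $\mathbb T$ and along the two standard projective planes are $S^2\times S^2$, $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}{}^2$. We call these projective planes $\mathbb P_+$ and $\mathbb P_-$, in this order. We write $\mathrm{Tor}(X)\subset\pi_0\mathrm{Diff}^+(X)$ for the subgroup acting trivially on $H_2(X;\mathbb Z)$.

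## 2 Loops of surfaces and monodromy on branched coverings

### 2.1 Preliminaries

Let $p\colon X\to S^4$ be a connected *simple* covering of degree $n\ge3$ branched along $\Sigma$. This means that, over a small ball centered on $\Sigma$, the map $p$ consists of $n-2$ diffeomorphisms and one copy of $(\zeta,\eta)\mapsto(\zeta,\eta^2)$. We take these charts compatible with a fixed tubular neighborhood of $\Sigma$.

The monodromy group is transitive and generated by transpositions, so it is the full symmetric group. Hence $p$ has no nontrivial deck transformation, and a homeomorphism of $(S^4,\Sigma)$ has at most one lift to $X$.

Let $\mathrm{Diff}(S^4,\Sigma)$ be the group of orientation-preserving diffeomorphisms fixing $\Sigma$ pointwise. Isotopy extension gives the connecting homomorphism
$$\partial\colon\pi_1\mathrm{Emb}(\Sigma,S^4)\to\pi_0\mathrm{Diff}(S^4,\Sigma),\qquad[(g_t\circ e)_t]\mapsto[g_1],$$
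where $(g_t)$ is an ambient isotopy with $g_0=\mathrm{id}$. Let $\mathcal M\subset\pi_0\mathrm{Diff}(S^4,\Sigma)$ consist of the classes that lift to homeomorphisms of $X$.

**Lemma 2.1.** *There is a homomorphism $L\colon\mathcal M\to\pi_0\mathrm{Diff}^+(X)$ with the following properties.*

1. *$L[g]$ acts on homology as the lift of $g$ does. If $g$ is a fiberwise rotation of the tubular neighborhood near $\Sigma$, then the lift is smooth and represents $L[g]$.*
2. *$\partial\mathcal K(\Sigma)\subset\mathcal M$ and $L\partial\mathcal K(\Sigma)\subset\mathrm{Tor}(X)$.*

*Proof.* An isotopy of homeomorphisms fixing $\Sigma$ lifts to $X$ as soon as its initial map does. Over $S^4\setminus\Sigma$, this is homotopy lifting. The lift extends continuously over $\Sigma$ because, for a small ball $U$ around $x\in\Sigma$, the points over $x$ correspond to the components of $p^{-1}(U\setminus\Sigma)$.

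By uniqueness of tubular neighborhoods, each class in $\mathcal M$ has a representative that is a fiberwise rotation near $\Sigma$. Any two such representatives are isotopic through diffeomorphisms of the same kind. On the ramified sheet, a rotation lifts to a rotation by half the angle. So these representatives and isotopies have smooth lifts. This defines $L$ and proves (1).

For (2), let $e_t=g_t\circ e$ and let $k$ be as in Definition 1.1. The homeomorphisms $g_t^{-1}k(0,t)$ fix $\Sigma$ and connect $k(0,0)$ to $g_1^{-1}k(0,1)$. The other three sides of the square connect $k(0,0)$ to $k(0,1)$, again through homeomorphisms fixing $\Sigma$. Thus $g_1$ is topologically isotopic to the identity relative to $\Sigma$. It therefore has a lift, and this lift is topologically isotopic to $\mathrm{id}_X$. ∎

### 2.2 Rotation of a connected summand

Let $Z\to S^4$ be a simple covering of degree $n\ge 3$ branched along $F$. Take a small chart $O=D^2\times D^2$, with coordinates $(\zeta,\xi)$, in which $F=\{\xi=0\}$. For $S\in\{\mathbb T,\mathbb P_+,\mathbb P_-\}$, form $F\#S$ by changing $F$ inside $\{|\zeta|,|\xi|<\frac13\}$.

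Over $O$, replace the ramified ball by the double covering branched along $(F\#S)\cap O$. This gives a simple covering
$$p\colon Z\#\widehat S\to S^4$$
branched along $F\#S$, where $\widehat S$ is the double covering of $S^4$ branched along $S$.

Choose a smooth function $\chi\colon[0,1]\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. Define an isotopy supported in $O$ by
$$\rho_t(\zeta,\xi)=\bigl(\zeta,\ e^{2\pi i\,t\,\chi(|\zeta|)\chi(|\xi|)}\,\xi\bigr).\tag{2.1}$$
The diffeomorphism $\rho=\rho_1$ is the identity on $\{|\zeta|,|\xi|\le\frac12\}$. It fixes $F\#S$ pointwise. It is a fiberwise rotation near this surface, for a tubular neighborhood that agrees with the product one where $|\zeta|\ge\frac12$.

**Lemma 2.2.** *The map $\rho$ has a lift $\tilde\rho$ supported in $p^{-1}(O)$. By an isotopy supported there, $\tilde\rho$ is isotopic to $\mathrm{id}_Z\#\iota$, where $\iota$ is a diffeomorphism of $\widehat S$ that is the identity on a ball and acts by $-1$ on $H_2(\widehat S)$.*

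*Proof.* On the $n-2$ unramified balls, we lift $\rho$ to a copy of itself, which is isotopic to the identity by $\rho_t$.

On the ramified component, over the region where $|\zeta|\ge\frac13$ or $|\xi|\ge\frac13$, write $\xi=\eta^2$. There we lift $\rho$ by $\eta\mapsto e^{\pi i\chi(|\zeta|)\chi(|\xi|)}\eta$. This is the identity near the outer boundary and the deck involution near the inner one. We extend it inward by the deck involution.

The quotient by this involution is a ball. By the transfer, the involution has no invariant vector in $H_2(\widehat S;\mathbb Q)$, so it acts by $-1$. ∎

### 2.3 Seiberg–Witten invariants of diffeomorphisms

Let $X$ be closed and simply connected with $b^+(X)\ge3$. Let $\mathcal S(X)$ be the set of spin$^c$ structures of formal dimension $-1$. If $f\in\mathrm{Diff}^+(X)$ preserves $\mathfrak t\in\mathcal S(X)$, counting solutions on its mapping torus gives $SW_2(f,\mathfrak t)\in\mathbb Z/2$. We use three properties. The first two are in [Ru1, Ru2, Ba].

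**(SW1)** $SW_2(f,\mathfrak t)$ depends only on the isotopy class of $f$, and is additive under composition. For an orientation-preserving diffeomorphism $\varphi\colon X'\to X$,
$$SW_2(\varphi f'\varphi^{-1},\mathfrak t)=SW_2(f',\varphi^*\mathfrak t).$$

**(SW2)** On $\mathrm{Tor}(X)$, the invariant $SW_2(\cdot,\mathfrak t)$ is the reduction of a homomorphism $SW(\cdot,\mathfrak t)$ to $\mathbb Z$. For each $f\in\mathrm{Tor}(X)$, only finitely many of the integers $SW(f,\mathfrak t)$ are nonzero.

**(SW3)** [BK, Theorem 1.1] Let $M$ be closed and simply connected with $b^+(M)\ge3$, and let $\mathfrak s$ have formal dimension $0$. Let $\mathfrak s_0$ be the spin$^c$ structure on $S^2\times S^2$ with $c_1=0$. If $\iota\in\mathrm{Diff}^+(S^2\times S^2)$ is the identity on a ball and acts by $-1$ on $H_2$, then
$$SW_2(\mathrm{id}_M\#\iota,\ \mathfrak s\#\mathfrak s_0)\equiv SW(M,\mathfrak s)\pmod2.$$

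By Lemma 2.1 and (SW2), a simple covering $X\to S^4$ of this kind, branched along $\Sigma$, defines a homomorphism
$$\Phi\colon\mathcal K(\Sigma)\to\bigoplus_{\mathfrak t\in\mathcal S(X)}\mathbb Z,\qquad\Phi(x)_{\mathfrak t}=SW(L\partial x,\mathfrak t).\tag{2.2}$$

## 3 The commutator loop

We work under the assumptions of Theorem 1.3. Let $B'$ be the ball in (3). Let $\rho_t$ be the rotation (2.1) of the summand $\mathbb T$, whose support $O$ is disjoint from $C$. Put $X=Z\#(S^2\times S^2)$, the covering branched along $\Sigma$.

### 3.1 Construction of the loop

By Freedman's theorem [Fr], $\tau$ extends to a homeomorphism of $C$. This gives a homeomorphism $\kappa\colon S^4\to(S^4)^\tau$ that is the identity outside $C$.

The manifold $(B')^\tau$ is the complement of a smooth open ball in $(S^4)^\tau\cong S^4$, so it is a standard ball. Every diffeomorphism of $S^3$ extends over $B^4$ [Ce]. Hence there is a diffeomorphism
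$$\varphi\colon(S^4)^\tau\to S^4$$
that is the identity outside $B'$.

Put $h=\varphi\circ\kappa$. This is a homeomorphism of $S^4$ supported in $B'$. The Alexander trick gives a topological isotopy $(h_s)$, supported in $B'$, from $h_0=h$ to $h_1=\mathrm{id}$.

Since $\rho_t$ is the identity near $C$, it also defines a diffeomorphism $\rho_t^\tau$ of $(S^4)^\tau$. We have
$$\rho_t':=h\rho_th^{-1}=\varphi\rho_t^\tau\varphi^{-1},$$
so $(\rho_t')$ is a *smooth* isotopy. Define $g_t=\rho_t^{-1}\rho_t'$.

**Lemma 3.1.** *The family $(g_t\circ e)_t$ is a smooth loop based at $e$, and its class $x$ lies in $\mathcal K(\Sigma)$.*

*Proof.* Set $k(s,t)=\rho_t^{-1}h_s\rho_th_s^{-1}$. Then $k(0,t)=g_t$, and $k(1,t)=k(s,0)=\mathrm{id}$. Both $\rho_1$ and $h_s$ fix $\Sigma$ pointwise, so $k(s,1)$ does too. ∎

### 3.2 Proof of Theorem 1.3

Choose $\mathfrak s$ of formal dimension $0$ with $SW(Z,\mathfrak s)$ odd, and put $\mathfrak t=\mathfrak s\#\mathfrak s_0\in\mathcal S(X)$. Theorem 1.3 follows from the next statement, since $\Phi$ is a homomorphism to a torsion-free group.

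**Proposition 3.2.** *The integer $\Phi(x)_{\mathfrak t}$ is odd.*

*Proof.* Write $\rho=\rho_1$ and $\rho'=\rho'_1$. By Lemma 2.2 and (SW3),
$$SW_2(\tilde\rho,\mathfrak t)=1.$$

The ball $B'$ misses $\Sigma$, so its preimage in $X$ is a disjoint union of balls. Applying $\varphi$ on each of them gives a diffeomorphism $\tilde\varphi\colon X^\tau\to X$.

The map $\tilde\rho$ is supported away from the lifts of $C$, so it defines a diffeomorphism $\tilde\rho^\tau$ of $X^\tau=Z^\tau\#(S^2\times S^2)$. By Lemma 2.2, $\tilde\rho^\tau$ is isotopic to $\mathrm{id}_{Z^\tau}\#\iota$. The diffeomorphism
$$\tilde\rho'=\tilde\varphi\,\tilde\rho^\tau\,\tilde\varphi^{-1}$$
is the lift of $\rho'$. Since $h$ is the identity near $\Sigma$, the maps $\rho'$ and $\rho$ agree near $\Sigma$. Lemma 2.1(1) therefore gives $L\partial x=[\tilde\rho^{-1}\tilde\rho']$.

By Lemma 2.1(2), $\tilde\rho'$ and $\tilde\rho$ act in the same way on homology. Hence $\tilde\rho'$ preserves $\mathfrak t$, and $\tilde\rho^\tau$ preserves $\tilde\varphi^*\mathfrak t$. Since $\iota$ acts by $-1$, the class $c_1(\tilde\varphi^*\mathfrak t)$ vanishes on the summand $S^2\times S^2$. Thus $\tilde\varphi^*\mathfrak t=\mathfrak s'\#\mathfrak s_0$ for some $\mathfrak s'$ on $Z^\tau$ of formal dimension $0$.

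The manifold $Z^\tau$ is homeomorphic to $Z$, so (SW3) applies to it. By (SW1) and assumption (2),
$$SW_2(\tilde\rho',\mathfrak t)\equiv SW(Z^\tau,\mathfrak s')=0.$$
Additivity now gives $SW_2(\tilde\rho^{-1}\tilde\rho',\mathfrak t)=1$. ∎

## 4 A branched covering adapted to the Akbulut cork

From now on, $(C,\tau)$ is the Akbulut cork [Ak1]. It is given by a symmetric link $a\cup b$ of two unknots with linking number one, where $a$ is dotted and $b$ is $0$-framed. The involution $\tau$ of the homology sphere $\partial C$ exchanges $a$ and $b$.

Let $\gamma\subset\partial C$ be a meridian of $a$. Its $0$-framing in the diagram is its Seifert framing in $\partial C$. We use two facts.

- **(C1)** The knot $\tau(\gamma)$ is a meridian of $b$. It therefore bounds a smooth disk in $C$, namely the cocore of the 2-handle.
- **(C2)** The manifold $C$ has a Stein structure for which $\gamma$ has a Legendrian representative with $tb=0$ [AM].

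### 4.1 Position of the cork in $S^4$

Let $C^+$ be $C$ with an exterior collar, and regard $\gamma$ as a knot in $\partial C^+$. Attach a 2-handle $H=D^2\times D^2$ along $\gamma$ with framing $0$, and put
$$N=C^+\cup H.$$
We use complex coordinates $(z,w)$ on $H$ that are compatible with the orientation. The attaching region is $\{|z|=1\}$ and the cocore is $\{z=0\}$.

In the diagram of $N$, the handle $H$ cancels $a$ and leaves the $0$-framed unknot $b$. Hence $N\cong S^2\times D^2$, and we write
$$S^4=N\cup V,\qquad V=S^1\times B^3.$$

In the diagram of $N^\tau$, the handle $H$ is a $0$-framed meridian of $b$. Sliding $b$ over it changes crossings, and turns $a\cup b$ into a cancelling Hopf link. Hence $N^\tau\cong S^2\times D^2$ as well. Every diffeomorphism of $S^1\times S^2$ extends over $V$ [LP], so
$$(S^4)^\tau\cong S^4.\tag{4.1}$$

**Lemma 4.1.** *There is a smooth 4-ball $B$ such that $C\cup H\subset B\subset N$, $C\subset\operatorname{int}B$, and $H\cap\partial B=\{|w|=1\}$.*

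*Proof.* The manifold $U=S^4\setminus\operatorname{int}C$ is obtained from $V$ by attaching one 2-handle and a collar. So $\pi_1(U)$ is cyclic. By Alexander duality $H_1(U)=0$, and hence $U$ is simply connected.

Homotopic circles in a 4-manifold are isotopic. Thus the core circle of $V$ bounds an embedded disk in $\operatorname{int}U$. By uniqueness of tubular neighborhoods, we may assume that this disk meets $V$ in a radial annulus. The rest of the disk is a properly embedded disk $\delta\subset N\setminus C$, and $V\cup\nu(\delta)$ is a 4-ball.

Make $\delta$ transverse to the cocore of $H$. Join each intersection point to the boundary of the cocore by an arc in the cocore, with the arcs disjoint. Push $\delta$ along these arcs and off the boundary of the cocore. This is an isotopy of properly embedded disks in $N\setminus C$, after which $\delta$ misses the cocore. A further isotopy, radial in $z$, pushes $\delta$ out of $H$ and into the collar of $C^+$.

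These isotopies extend to ambient isotopies of $S^4$ preserving $V$, so $V\cup\nu(\delta)$ is still a ball. Let $B$ be the closure of its complement. ∎

### 4.2 A Stein double covering

Consider the properly embedded disk
$$R=\{(z,w)\in H\mid 4z^2=\tfrac12-w\}.$$
It lies in $\{|z|<1\}$, and its boundary is a knot in $\{|w|=1\}\subset\partial B$. The projection $R\to D^2$, $(z,w)\mapsto w$, has degree two and one branch point. Hence $\pi_1(H\setminus R)\cong\mathbb Z$, generated by a meridian.

The double covering of $H$ branched along $R$ is
$$\widetilde H=\{(y,z,w)\mid(z,w)\in H,\ y^2=4z^2+w-\tfrac12\}.$$
It is trivial over $\{|z|=1\}$. So it extends to a double branched covering
$$\widetilde N=C_1^+\cup\widetilde H\cup C_2^+\longrightarrow N,$$
where $C_1^+$ and $C_2^+$ are copies of $C^+$. Let $C_i\subset C_i^+$ be the corresponding copies of $C$.

**Proposition 4.2.** *The manifold $\widetilde N$ embeds in a closed simply connected symplectic 4-manifold $Z_0$ with $b^+(Z_0)\ge3$. The embedding can be chosen so that regluing $C_1$ and $C_2$ by $\tau$ produces a manifold containing a homologically essential embedded sphere of square zero.*

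*Proof.* The function $w=y^2-4z^2+\frac12$ is a Lefschetz fibration on $\widetilde H$ with one critical point. Its regular fiber $G=\{w=0\}$ is an annulus. Thus $\widetilde H$ is a 4-ball, and $\partial G$ is a positive Hopf link $U_1\cup U_2$.

The part of $\partial\widetilde H$ over $\{|z|=1\}$ is a tubular neighborhood of this link. The curves on which $w$ is constant give the page framing, which is $-1$ on each $U_i$. In $\widetilde N$, this neighborhood of $U_i$ is glued to a neighborhood of the copy $\gamma_i$ of $\gamma$ in $\partial C_i^+$. The page framing is matched with the $0$-framing.

Gluing along a solid torus amounts to attaching a 1-handle and a 2-handle. Hence $\widetilde N$ is obtained from $C_1^+\natural B^4\natural C_2^+$ by attaching 2-handles along $\gamma_1\#U_1$ and $\gamma_2\#U_2$, each with framing $0+(-1)=-1$.

Let $U_3\subset\partial\widetilde H$ be a meridian of $U_1$, lying outside the gluing regions. Realize the chain $U_3\cup U_1\cup U_2$ by Legendrian unknots with $tb=-1$. By (C2) and the connected sum formula [EH],
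$$tb(\gamma_i\#U_i)=0+(-1)+1=0.$$
So both 2-handles are attached with framing $tb-1$. Attach one more 2-handle along $U_3$, with framing $-2$. By Eliashberg's theorem [El, Go], the resulting manifold $Q\supset\widetilde N$ is a Stein domain.

Every compact Stein surface embeds in a closed symplectic 4-manifold with $b^+>1$. Moreover, that manifold can be taken to be a Lefschetz fibration over $S^2$ in which the Stein surface misses a regular fiber [AO]. Take the fiber sum with a simply connected Lefschetz fibration that has a section. This gives a simply connected symplectic manifold $Z_0\supset Q$. Since $b^+(Z_0)$ is odd, it is at least $3$.

Now reglue $C_1$ and $C_2$. By (C1), each $\gamma_i$ bounds a disk in $(C_i^+)^\tau$. This manifold is contractible, so the disk induces the $0$-framing. The two disks and $G$ form an embedded sphere $A$ with $A\cdot A=0$.

A disk in $\widetilde H$ bounded by $U_3$, together with the core of the last handle, is a closed surface. Its intersection number with $A$ is $\mathrm{lk}(U_3,U_1\cup U_2)=\pm1$. Hence $A$ is essential. ∎

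### 4.3 Extension to a covering of $S^4$

We use the following case of the relative representation theorem of Piergallini–Zuddas. They work in the PL category with locally flat branch surfaces, which in dimension four gives the smooth statement.

**Theorem 4.3** ([PZ, Theorem 1.2]). *Let $M$ be a compact connected oriented 4-manifold with connected boundary. Let $q\colon\partial M\to S^3$ be a 5-fold simple covering branched along a link. Suppose that $q$ is the boundary of some simple covering of $B^4$ branched along a ribbon surface. Then $q$ extends to a 5-fold simple covering $M\to B^4$ branched along a properly embedded surface.*

Let $\widetilde B\subset\widetilde N$ be the preimage of $B$. Choose three disjoint small half-balls at $\partial B$ that miss $C\cup H$. In each of them take a boundary-parallel disk $\Delta_j$, for $j=1,2,3$.

Add three trivial sheets to the double covering $\widetilde B\to B$, and let $\Delta_j$ interchange sheets $j+1$ and $j+2$. This gives a 5-fold simple covering $\widehat B\to B$ branched along $R\cup\Delta_1\cup\Delta_2\cup\Delta_3$, with
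$$\widehat B\cong\widetilde B\,\natural\,B\,\natural\,B\,\natural\,B.$$
The inclusion $\widetilde B\subset Z_0$ therefore gives an embedding $\widehat B\subset Z_0$ that is unchanged on $C_1\cup C_2$. The three new lifts of $C$ lie in a 4-ball disjoint from $C_1\cup C_2$.

The boundary covering $\partial\widehat B\to\partial B$ is connected. It bounds a simple covering branched along a ribbon surface: replace $R$ by a pushed-in Seifert surface of $\partial R$, and keep the disks $\Delta_j$.

Apply Theorem 4.3 to $M=Z_0\setminus\operatorname{int}\widehat B$, over the ball $S^4\setminus\operatorname{int}B$. We obtain a 5-fold simple covering $Z_0\to S^4$ whose branch surface $F_0$ satisfies
$$F_0\cap B=R\cup\Delta_1\cup\Delta_2\cup\Delta_3.$$

Finally, let $F=F_0\#\mathbb P_-$, where the sum is formed in a small ball $O_-\subset\operatorname{int}H\cap\{|w|>\frac12\}$ centered on $R$. The corresponding covering has total space
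$$Z=Z_0\#\overline{\mathbb{CP}}{}^2.$$

**Proposition 4.4.** *The covering $Z\to S^4$ satisfies assumptions (1) and (2) of Theorem 1.3.*

*Proof.* The manifold $Z$ is simply connected and symplectic, with $b^+\ge3$. By Taubes [Ta], its canonical spin$^c$ structure has formal dimension $0$ and invariant $\pm1$.

Regluing the three lifts of $C$ that lie in a ball amounts to a connected sum with a homotopy sphere. So $Z^\tau$ is a connected sum in which one summand is the reglued manifold of Proposition 4.2. It therefore contains an essential sphere of square zero. Since $b^+>1$, all its Seiberg–Witten invariants vanish [FS, Lemma 5.1]. ∎

### 4.4 One handle suffices

Put $E=F\cap H=R\#\mathbb P_-$. This surface is connected and non-orientable. The group $\pi_1(H\setminus E)$ is cyclic and generated by a meridian.

A *1-handle* on $E$ is an embedded $D^2\times[0,1]\subset\operatorname{int}H$ that meets $E$ exactly in $D^2\times\{0,1\}$. Surgery along it replaces these two disks by $\partial D^2\times[0,1]$. The following is a special case of the classification of 1-handles by Boyle [Bo] and Kamada [Ka1]. We include the proof.

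**Lemma 4.5.** *The results of surgery along any two 1-handles on $E$ are ambient isotopic, by an isotopy supported in $\operatorname{int}H$.*

*Proof.* Up to isotopy, a 1-handle is determined by its core arc together with a field of 2-planes in the normal bundle of that arc, equal to $TE$ at both ends. The space of 2-planes in $\mathbb R^3$ has fundamental group $\mathbb Z/2$. So a given core carries two classes of such fields. They are distinguished by how they transport an orientation of $TE$ from one end to the other.

Take two handles. Since $E$ is connected and non-orientable, we can drag the ends of the first to the ends of the second so that the two transports of orientation agree.

The group $\pi_1(H\setminus E)$ is generated by a meridian. Hence, after one end is rotated around $E$ a suitable number of times, the cores become homotopic through arcs that meet $E$ only at their ends. This rotation does not affect the transport of orientation.

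By general position in dimension four, the cores are isotopic. Their plane fields are then homotopic, and isotopy extension finishes the proof. ∎

Now define
$$\Sigma=F\#\mathbb T,$$
where the sum is formed in a small chart $O\subset\operatorname{int}H$ disjoint from $O_-$.

**Proposition 4.6.** *The cork $C$ lies in the interior of a smooth 4-ball disjoint from $\Sigma$.*

*Proof.* On $\{|w|\le\frac14\}$, choose a branch $r(w)$ of $\frac12\sqrt{\frac12-w}$. Over this disk, $E$ consists of the two graphs $z=\pm r(w)$. Thus
$$\{(s\,r(w),\,w)\mid -1\le s\le1,\ |w|\le\tfrac14\}$$
is a 1-handle on $E$. Let $\Sigma'$ be the result of surgery on $F$ along it. Then $\Sigma'\cap H\subset\{|w|\ge\frac14\}$.

The region $\{\frac15\le|w|\le1\}\subset H$ is a collar on the solid torus $H\cap\partial B$. Extend it to a collar of $\partial B$ in $B\setminus C$ that also contains the three disks $\Delta_j$ away from its inner boundary. The closure of the complement of this collar in $B$ is a 4-ball $B''$. It contains $C$ in its interior and misses $\Sigma'$.

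The surface $\Sigma$ is also obtained from $F$ by surgery along a 1-handle on $E$. By Lemma 4.5, an ambient isotopy supported in $\operatorname{int}H$ carries $\Sigma'$ to $\Sigma$. This isotopy fixes $C$, and it carries $B''$ to the required ball. ∎

## 5 Proof of Theorem 1.2

By (4.1) and Propositions 4.4 and 4.6, Theorem 1.3 applies to $\Sigma=F_0\#\mathbb P_-\#\mathbb T$. Let $X=Z\#(S^2\times S^2)$. Let $x=[(g_t\circ e)_t]\in\mathcal K(\Sigma)$ and $\mathfrak t\in\mathcal S(X)$ be as in Section 3, so that $\Phi(x)_{\mathfrak t}$ is odd. We obtain infinitely many independent loops by conjugating $x$ with a symmetry of $\Sigma$.

**Lemma 5.1.** *There is $u\in\mathrm{Diff}(S^4,\Sigma)$ with $[u]\in\mathcal M$ such that $\mathfrak t$ has an infinite orbit under $L[u]$.*

*Proof.* The ramified component of the preimage of $H$ in $X$ is
$$\widetilde H\#\overline{\mathbb{CP}}{}^2\#(S^2\times S^2).$$
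Its intersection lattice is $\mathbb Z\varepsilon\oplus\Lambda$. Here $\varepsilon^2=-1$, and $\Lambda$ is the even lattice of $S^2\times S^2$. By Lemma 2.2, the rotation $\rho_-$ of the summand $\mathbb P_-$ lifts to $X$. The lift acts on $H_2(X)$ as the reflection $r_\varepsilon$ in $\varepsilon$.

The standard surfaces $\mathbb P_-\#\mathbb T$ and $\mathbb P_-\#\mathbb P_-\#\mathbb P_+$ are isotopic [Vi, Ka2]. Hence $\Sigma$ also splits off a summand $\mathbb P_+$ in some ball contained in $H$. The rotation $\rho_+$ of this summand lifts as well. It acts as the reflection $r_\beta$ in a class $\beta\in\mathbb Z\varepsilon\oplus\Lambda$ with $\beta^2=1$.

Since $\Lambda$ is even, the integer $m=\varepsilon\cdot\beta$ is odd. The rational plane $\Pi$ spanned by $\varepsilon$ and $\beta$ is nondegenerate, with Gram determinant $-1-m^2$. The map $r_\varepsilon r_\beta$ is the identity on $\Pi^\perp$, and on $\Pi$ it is given by
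$$\varepsilon\mapsto-(1+4m^2)\varepsilon-2m\beta,\qquad\beta\mapsto-2m\varepsilon-\beta.$$
This has determinant $1$ and trace $-(2+4m^2)<-2$. No eigenvalue is a root of unity, so every nonzero vector of $\Pi$ has an infinite orbit.

The Poincaré dual of $c_1(\mathfrak t)$ is characteristic, so it pairs oddly with $\varepsilon$. Its orthogonal projection to $\Pi$ is therefore nonzero, and its orbit is infinite. Take $u=\rho_-\rho_+$. ∎

*Proof of Theorem 1.2.* For $j\in\mathbb Z$, let $x_j$ be the class of the loop $(u^jg_tu^{-j}\circ e)_t$. Conjugating the map $k$ of Lemma 3.1 by $u^j$ shows that $x_j\in\mathcal K(\Sigma)$.

Let $\tilde u$ represent $L[u]$. Then $L\partial x_j=[\tilde u]^j\,(L\partial x)\,[\tilde u]^{-j}$. By (SW1) and Proposition 3.2, the coordinate of $\Phi(x_j)$ at $\mathfrak t_j=(\tilde u^{-j})^*\mathfrak t$ is odd. By Lemma 5.1, the spin$^c$ structures $\mathfrak t_j$ are pairwise distinct.

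A finitely generated subgroup of the direct sum in (2.2) involves only finitely many coordinates. Hence the image of $\Phi$ is not finitely generated. It is a subgroup of a countable free abelian group, so it is isomorphic to $\bigoplus_{\mathbb N}\mathbb Z$. ∎

## References

[Ak1] S. Akbulut, *A fake compact contractible 4-manifold*, J. Differential Geom. 33 (1991).

[Ak2] S. Akbulut, *A solution to a conjecture of Zeeman*, Topology 30 (1991).

[AM] S. Akbulut and R. Matveyev, *Exotic structures and adjunction inequality*, Turkish J. Math. 21 (1997).

[AO] S. Akbulut and B. Ozbagci, *On the topology of compact Stein surfaces*, Int. Math. Res. Not. (2002).

[AR] D. Auckly and D. Ruberman, *Families of diffeomorphisms, embeddings, and positive scalar curvature metrics via Seiberg–Witten theory*, arXiv:2501.11892.

[Ba] D. Baraglia, *On the mapping class groups of simply-connected smooth 4-manifolds*, arXiv:2310.18819.

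[BK] D. Baraglia and H. Konno, *A gluing formula for families Seiberg–Witten invariants*, Geom. Topol. 24 (2020).

[BS] R. İ. Baykur and N. Sunukjian, *Exotic knottings and symmetries of surfaces in 4-manifolds*, arXiv:2607.27751.

[Bo] J. Boyle, *Classifying 1-handles attached to knotted surfaces*, Trans. Amer. Math. Soc. 306 (1988).

[BG1] R. Budney and D. Gabai, *Knotted 3-balls in $S^4$*, arXiv:1912.09029.

[BG2] R. Budney and D. Gabai, *On the automorphism groups of hyperbolic manifolds*, arXiv:2303.05010.

[Ce] J. Cerf, *Sur les difféomorphismes de la sphère de dimension trois ($\Gamma_4=0$)*, Lecture Notes in Math. 53, Springer, 1968.

[El] Y. Eliashberg, *Topological characterization of Stein manifolds of dimension $>2$*, Internat. J. Math. 1 (1990).

[EH] J. Etnyre and K. Honda, *On connected sums and Legendrian knots*, Adv. Math. 179 (2003).

[FKV] S. Finashin, M. Kreck and O. Viro, *Exotic knottings of surfaces in the 4-sphere*, Bull. Amer. Math. Soc. 17 (1987).

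[FS] R. Fintushel and R. Stern, *Immersed spheres in 4-manifolds and the immersed Thom conjecture*, Turkish J. Math. 19 (1995).

[Fr] M. Freedman, *The topology of four-dimensional manifolds*, J. Differential Geom. 17 (1982).

[Go] R. Gompf, *Handlebody construction of Stein surfaces*, Ann. of Math. 148 (1998).

[Gr] A. Gramain, *Sur le groupe fondamental de l'espace des nœuds*, Ann. Inst. Fourier 27 (1977).

[Ha] K. Hayden, *Exotically knotted disks and complex curves*, arXiv:2003.13681.

[Ka1] S. Kamada, *Cords and 1-handles attached to surface-knots*, Bol. Soc. Mat. Mex. 20 (2014).

[Ka2] S. Kamada, *Surface-Knots in 4-Space*, Springer, 2017.

[KPT] S. Kang, J. Park and M. Taniguchi, *Exotic diffeomorphisms and psc metrics on the 4-sphere*, arXiv:2611.37808.

[KMT] H. Konno, A. Mallick and M. Taniguchi, *Exotic Dehn twists on 4-manifolds*, arXiv:2306.08607.

[KMPW] V. Krushkal, A. Mukherjee, M. Powell and T. Warren, *Corks for exotic diffeomorphisms*, arXiv:2407.04696.

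[LP] F. Laudenbach and V. Poénaru, *A note on 4-dimensional handlebodies*, Bull. Soc. Math. France 100 (1972).

[Mi] J. Miyazawa, *A gauge theoretic invariant of embedded surfaces in 4-manifolds and exotic $P^2$-knots*, arXiv:2312.02041.

[PZ] R. Piergallini and D. Zuddas, *On branched covering representation of 4-manifolds*, J. London Math. Soc. 100 (2019).

[Ru1] D. Ruberman, *An obstruction to smooth isotopy in dimension 4*, Math. Res. Lett. 5 (1998).

[Ru2] D. Ruberman, *Positive scalar curvature, diffeomorphisms and the Seiberg–Witten invariants*, Geom. Topol. 5 (2001).

[Ta] C. H. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994).

[Vi] O. Viro, *Local knotting of submanifolds*, Math. USSR-Sb. 19 (1973).
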